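# Incipient failure and collapse loads of sandpiles without a constitutive law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two families of sandpile models predict an outer wedge that is on the verge of failure. We determine how much of this prediction follows from force balance and Coulomb friction alone. In a two dimensional pile of half-width $L$ at its angle of repose, every possible stress field is, on average, within a relative margin of order $(h/L)^2$ of failure at depth $h$, and the exponent is optimal. We also find the largest horizontal force that can be sustained at a depth $d\ll L$, with its exact leading coefficient. It is proportional to $d^3/L$ in two dimensions and to $d^3/\ln(L/d)$ on a three dimensional ridge.

## 1. Introduction

Force balance does not determine the stresses in a static granular pile, and continuum theories supply the missing equations in different ways. The constitutive equation models of Bouchaud *et al.* [1] and Wittmer *et al.* [2] impose a linear relation among the stresses. The elastoplastic model of Cantelaube and Goddard [3] joins elastic regions to plastic ones.

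Narayan and Nagel [4] emphasized that both approaches place a wide outer wedge of a two dimensional pile exactly at yield, and proposed tests of this. In particular, they showed that the linear models have no admissible solution once an infinitesimal outward force acts in the wedge. Their arguments depend on the particular closure and on a scaling form for the stresses.

Many other admissible stress fields have since been constructed [5–7], and simulations have cast doubt on both the scaling form and the usual closures [8]. Independently of the closure, the state of stress is known at the free surface itself [2] and in an infinite slope at the friction angle, where Rankine's active and passive states coincide [9]. For finite bodies, soil mechanics offers the bounding methods of limit analysis [10], which we use below. They have been applied to slopes divided into slices [11] and to buried anchors [12], and slip lines have been optimized variationally [13]. We know of no earlier matching bounds for a finite pile in the degenerate limit where its slope reaches the friction angle.

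Let $z$ point downward from the apex and $r$ horizontally. The weight per unit volume is unity and compression is positive. The pile rests on a rough base of half-width $L$. Its friction angle is $\phi$ and its slope is $\beta=\phi-\delta$, with $\delta\ge0$. We write

$$t=\tan\phi,\qquad b=\tan\beta,\qquad K=2\sin\phi\cos^3\phi,\qquad K_\perp=\tfrac12\sin\phi\cos\phi .$$

In the right half we use the coordinates $x=r$ and $h=z-br$, the depth. A stress field is *admissible* if it is locally integrable, satisfies force balance weakly with no traction on the free surface, and obeys the Mohr-Coulomb condition $\sigma_{\max}-\sigma_{\min}\le(\sigma_{\max}+\sigma_{\min})\sin\phi$. We assume no closure, scaling or symmetry.

Our first result concerns an unloaded two dimensional pile with $\delta=0$. Let $P\pm R$ be the principal stresses, $\Psi$ the angle of the major axis from the vertical, and $\Psi_0=\pi/4-\phi/2$. For almost every $h$, and any segment $0<x_1<x<x_2$ at that depth in the pile with $L-x_2>h\sin2\phi$, every admissible field satisfies

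$$\int_{x_1}^{x_2}\!\big[(P\sin\phi-R)+2R\sin^2(\Psi-\Psi_0)\big]dx\le\frac{Kh^3\cos\phi}{2}\left[\frac1{x_1+h\sin2\phi}+\frac1{L-x_2-h\sin2\phi}\right].\tag{1}$$

Both terms on the left are nonnegative. Away from the apex and the toe, the mean distance from yield is therefore $O(h^2/L^2)$ in units of the overburden $h$. We shall show that this order is attained.

Our second result concerns the probe proposed in Ref. [4], an outward horizontal force density $f\ge0$ of total strength $\lambda$. We take it to have a fixed smooth shape, compactly supported below the surface, with size and depth proportional to a length $d$. It is located at $x_0$, with $0<x_0/L<1$ fixed. Let $\Phi(h)$ be the fraction of the force applied above depth $h$, and let the *collapse load* $\lambda_c$ be the supremum of the $\lambda$ for which an admissible field exists. As $d/L$ and $\delta$ tend to zero, in any ratio,

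$$\lambda_c\simeq\lambda_*\equiv\min_h\frac{S(x_0,h)+S(L-x_0,h)}{\Phi(h)},\tag{2}$$

where $\simeq$ means that the ratio tends to one, and

$$S(x,h)=\max_{E\ge0}\left[2\int_0^h\sqrt{K\zeta(E+\delta\zeta)}\,d\zeta-Ex\right].\tag{3}$$

At the angle of repose $S=4Kh^3/9x$, so that

$$\lambda_c\simeq\frac49KD^3\left(\frac1{x_0}+\frac1{L-x_0}\right),\qquad D^3=\min_h\frac{h^3}{\Phi(h)}.\tag{4}$$

For a probe that is small compared with its depth, $D$ is that depth.

Our third result is for a ridge, that is, the same pile extended along a third axis $y$, with $\delta=0$ and a probe localized in all three directions:

$$\lambda_c\simeq\frac{8\pi}9\,\sin\phi\cos^2\phi\;\frac{D^3}{\ln(L/d)}.\tag{5}$$

For a conical pile we prove only an asymptotic upper bound, equal to twice this expression.

Section 2 proves Eq. (1) and the upper bound in Eq. (2), Section 3 the lower bound, and Section 4 the three dimensional results. Positive constants $C$ and $c$ may depend on $\phi$, $x_0/L$, the probe shape and previously fixed auxiliary parameters. The sign $\asymp$ denotes equality up to such constants. Subscripts $x,y,h$ on scalar fields and on the vector field $\mathbf J$ of Section 3 denote derivatives, and $F=\int_0^hf\,dh$.

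## 2. Upper bounds in two dimensions

The yield condition says that the traction $\sigma\mathbf n$ on any plane lies within an angle $\phi$ of the normal $\mathbf n$. Hence

$$\mathbf v\cdot\sigma\mathbf n\ge0\quad\text{whenever}\quad\mathbf v\cdot\mathbf n\ge t\,|\mathbf v\times\mathbf n| .\tag{6}$$

For any test field $\mathbf V$ that vanishes near the base, force balance gives

$$\int\sigma:\nabla\mathbf V+\int fV_r=-\int V_z .\tag{7}$$

No flow rule is involved, since $\mathbf V$ need not be a real motion.

Let $Y(x)\ge0$ be concave on an interval and zero at its ends, with the curve $h=Y(x)$ inside the pile. Put $\mathbf n_0=t\mathbf e_r-\mathbf e_z$ and $p=Y'-(t-b)$, and suppose that $1+p\sin2\phi>0$. We take $\mathbf V=0$ below the curve, and above it

$$\mathbf V=\mathbf v=\mathbf e_r-g\,\mathbf n_0,\qquad g=\frac{p\cos^2\phi}{1+p\sin2\phi}.\tag{8}$$

This is a field of sliding vertical slices [11].

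The jump of $\mathbf V$ across the curve contributes $\int\mathbf v\cdot\sigma\mathbf n\,dx$ to Eq. (7), where $\mathbf n=\mathbf n_0+p\,\mathbf e_r$. This is nonnegative by Eq. (6), because $\mathbf v\cdot\mathbf n=t(1+gp)=t|\mathbf v\times\mathbf n|$. Above the curve, $\sigma:\nabla\mathbf V=-g'\,\mathbf e_r\cdot\sigma\mathbf n_0$. This too is nonnegative, by Eq. (6) and because concavity makes $g$ nonincreasing.

For rough stresses, we continue $Y$ along its end tangents, move an end at the toe slightly uphill, and convolve $\mathbf V$ with a narrow positive kernel. Both signs are preserved, and we then pass to the limit.

Using $\int YY'dx=0$, we obtain

$$\int(1-tg)\,F(x,Y)\,dx+\int\sigma:\nabla\mathbf V=\int Y\left[(t-b)\cos^2\phi+\frac{Kp^2}{1+p\sin2\phi}\right]dx,\tag{9}$$

in which every contribution to the second term is nonnegative.

To prove Eq. (1), set $\delta=f=0$. Let $Y$ rise linearly from the apex to the value $h$ at $x_1$, stay constant until $x_2$, and return linearly to zero at the toe. The right side of Eq. (9) is then the right side of Eq. (1) divided by $\cos\phi$. On the flat part $g=0$, so the jump there contributes $\int(t\sigma_{rr}-\sigma_{rz})dx$. We discard all other contributions. With $\sigma_{rr}=P-R\cos2\Psi$ and $\sigma_{rz}=R\sin2\Psi$,

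$$(t\sigma_{rr}-\sigma_{rz})\cos\phi=P\sin\phi-R+2R\sin^2(\Psi-\Psi_0),$$

and Eq. (1) follows.

For the collapse load we need some properties of $S$. The maximum in Eq. (3) is at $E=0$ if $\delta x^2\ge Kh^2$, and otherwise at the root of

$$x=\int_0^h\left[\frac{K\zeta}{E+\delta\zeta}\right]^{1/2}d\zeta .\tag{10}$$

With $\mu=E+\delta h$, we have

$$S_x=-E,\qquad S_h=2\sqrt{Kh\mu},\qquad E\le\frac{4Kh^3}{9x^2}\le\mu,\qquad|E_x|\le\frac{2\mu}x .\tag{11}$$

The inequalities are immediate for $E=0$. Otherwise they follow from $E\le E+\delta\zeta\le\mu$, used in Eq. (10) and in its derivative with respect to $E$. Consequently

$$\mu\asymp\delta h+h^3/x^2,\qquad S\asymp\sqrt\delta\,h^2+h^3/x,\qquad E\le CS/x .\tag{12}$$

In particular, the minimum in Eq. (2) occurs at a depth $h\asymp d$ where $\Phi\ge c$.

Start from $Y(x_0)=h$ at this depth, and let $Y$ decrease to zero on each side according to $KYY'^2=E+\delta Y$, with the values of $E$ belonging to the lengths $x_0$ and $L-x_0$. The curve is concave, and by Eq. (10) it ends within $[0,L]$. On each side,

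$$\int Y(\delta+KY'^2)\,dx=\int[2(E+\delta Y)-E]\,dx=S .$$

To remove the steep ends, replace $Y$ by $\min\{Y,\eta x,\eta(L-x)\}$ with $\eta$ small and fixed. By Eq. (11) the altered pieces have depth $O(E/\eta^2)$, so they contribute only $O(d^6/L^4)$. Now $|p|\le2\eta$ everywhere, and $Y\simeq h$ across the probe. Equation (9) gives $\lambda\le[1+O(\eta)+o(1)]\lambda_*$, and letting $\eta\to0$ proves the upper bound in Eq. (2).

## 3. Stress fields that carry the load

We now construct admissible fields for loads just below $\lambda_*$. The first steps include the coordinate $y$, for use in the next section.

We perturb the piecewise linear solution of Refs. [1,3], which Cates *et al.* [14] trace to Samsioe:

$$(\sigma^0_{rr},\sigma^0_{rz},\sigma^0_{zz})=\begin{cases}h\,(\cos^2\beta,\ \sin\beta\cos\beta,\ 1+\sin^2\beta),&r\ge c_1z,\\ (c_1^2\alpha z,\ (1-\alpha)r,\ \alpha z),&|r|\le c_1z.\end{cases}\tag{13}$$

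Here $c_1=\cos\beta/\sqrt{1+\sin^2\beta}$ and $\alpha=(1+\sin^2\beta)(1-bc_1)$. The left half is the mirror image. For a ridge we set $\sigma^0_{yy}=(\sigma^0_{rr}+\sigma^0_{zz})/2$.

We describe an added stress $\sigma'$, with $\sigma'_{yy}=0$, by

$$a=\sigma'_{rr},\quad m=b\sigma'_{rr}-\sigma'_{rz},\quad w=\sigma'_{zz}-2b\sigma'_{rz}+b^2\sigma'_{rr},\quad\tau=\sigma'_{ry},\quad\nu=\sigma'_{yz}-b\sigma'_{ry}.\tag{14}$$

Force balance reads $a_x+\tau_y-m_h=f$, $\ \tau_x+\nu_h=0$ and $w_h-m_x+\nu_y=-bf$. For any $\mathbf J=(T,\Theta)$ vanishing at $h=0$, these equations and the surface conditions are solved by

$$a=T_h,\quad\tau=\Theta_h,\quad m=T_x+\Theta_y-F,\quad\nu=-\Theta_x,\quad w=-bF+\int_0^h(m_x-\nu_y)\,dh .\tag{15}$$

We claim that for each $\theta<1$ there is an $\epsilon>0$ such that $\sigma^0+\sigma'$ obeys the yield condition at any point of the right half where

$$\begin{gathered}m\ge0,\qquad m+\delta h\le\epsilon h,\qquad w^2+\nu^2\le\epsilon h(m+\delta h),\\ \frac{a^2}{4K}+\frac{\tau^2}{4K_\perp}\le\theta h(m+\delta h).\end{gathered}\tag{16}$$

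Consider first the outer wedge $r\ge c_1z$. With $A=h+a/\cos^2\beta$ and $W=h+w$, the $(r,z)$ block of the total stress satisfies the identity

$$\frac{4(P^2\sin^2\phi-R^2)}{\cos^2\phi}=8bAm+4\left(\frac{\cos^2\beta}{\cos^2\phi}-1\right)AW-(A-W+2bm)^2-\frac{4m^2}{\cos^2\phi}.$$

To leading order, the shear $(\sigma_{ry},\sigma_{yz})$ has components $(\tau/\cos\phi+\nu)\cos\Psi_0$ and $(\tau/\cos\phi-\nu)\sin\Psi_0$ along the major and minor axes. In second order perturbation theory, each component moves its eigenvalue outward by its square divided by the gap $h\sin\phi$. Under Eq. (16) we have $|\sigma'|^2\le Ch(m+\delta h)$, so the higher order terms are $O(\sqrt\epsilon)(m+\delta h)$. To this accuracy,

$$\frac{(\sigma_{\max}+\sigma_{\min})\sin\phi-(\sigma_{\max}-\sigma_{\min})}{2\cos\phi}=m+\delta h-\frac{(a-w\cos^2\phi)^2}{4Kh}-\frac{\tau^2+\nu^2\cos^2\phi}{4K_\perp h}.\tag{17}$$

This is at least $[1-\theta-O(\sqrt\epsilon)](m+\delta h)\ge0$.

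In the core, put $u=r/c_1z$. Write $h\Sigma$ for the first line of Eq. (13), and $z\Sigma_0$ for the stress on the axis, which is strictly below yield. Then

$$\sigma^0+\sigma'=\kappa\,(h\Sigma+\sigma'/\kappa)+(1-u)z\Sigma_0,\qquad\kappa=\frac{u(1-bc_1)}{1-ubc_1}.$$

For $u$ near one, $\sigma'/\kappa$ satisfies Eq. (16) with slightly larger $\theta$ and $\epsilon$. Both terms then obey the yield condition, and so does their sum, since the condition defines a convex cone. In the rest of the core, $\sigma^0$ is below yield by a margin $cz$, which absorbs any perturbation of size $O(\sqrt\epsilon)z$. This proves the claim.

We return to two dimensions, where $\Theta=0$. Fix $\theta<1$ and take $\lambda=\theta^2\lambda_*$. For a large number $N$, define

$$S_-=S(x+Nh,h),\qquad S_+=S(L-x+Nh,h),\qquad\Omega=S_-+S_+,$$

with corresponding $E_\pm$ and $\mu_\pm$. Let $\xi=(x-x_0)/kh$, with $k$ chosen so that the probe lies in $|\xi|\le1/2$. Let $\chi(\xi)$ rise from 0 to 1 across $|\xi|\le1$, with $\chi'=\frac{15}{16}(1-\xi^2)^2$. We choose

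$$T=\theta\,[\chi S_+-(1-\chi)S_-]+\int_{-\infty}^xF\,dx-\lambda\Phi\chi ,\tag{18}$$

which gives

$$m=\theta\,[\chi E_++(1-\chi)E_-]+\chi_x(\theta\Omega-\lambda\Phi).\tag{19}$$

We verify Eq. (16) with $N$ fixed and $d/L$, $\delta$ small. The constants in this verification do not depend on $N$.

In the region $|\xi|\le1$, for $h$ up to any fixed multiple of $d$, Eqs. (2) and (12) give $\Omega\ge[1-o(1)]\lambda_*\Phi$. Beyond a sufficiently large multiple, Eq. (12) gives $\Omega\ge\lambda_*$. Thus $\theta\Omega-\lambda\Phi\ge c\,\Omega$. It follows that $m\ge0$ and

$$\theta\bar\mu+c\chi_x\Omega\le m+\delta h\le\bar\mu+\chi_x\Omega,\qquad\bar\mu=\chi\mu_++(1-\chi)\mu_- .\tag{20}$$

By Eq. (12), both $\bar\mu/h$ and $\Omega/h^2$ are at most $C\epsilon_1$, where $\epsilon_1=\sqrt\delta+1/N$. Hence $m+\delta h\le C\epsilon_1h$.

Next we bound $a=T_h$. The $h$ derivative of $S_\pm$ at fixed $x$ is $S_h-NE$. Since the first argument of $S_\pm$ is at least $Nh$, Eq. (11) gives $0\le NE\le S_h/3$. The terms containing $\chi_h$ are $O(\chi_x\Omega)$, because $|\chi_h|\le k\chi_x$. The remaining term, $\int^xf\,dx-\lambda\Phi'\chi$, vanishes unless $h\asymp d$, and there it is at most $C(\lambda/d)\min(\chi,1-\chi)\le C\chi_x\Omega$. Therefore

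$$|a|\le2\theta\sqrt{Kh\bar\mu}+C\chi_x\Omega .$$

Since $\chi_x\Omega\le C\epsilon_1h$, this and Eq. (20) give the last inequality of Eq. (16), with $(1+\theta)/2$ in place of $\theta$, once $\epsilon_1$ is small.

Finally we bound $w$. Differentiating Eq. (19), and using Eqs. (11), (12) and $\chi'+|\chi''|\le C\sqrt{\chi'}$, we find

$$|m_x|\le\frac{2\bar\mu}{Nh}+C\sqrt{\chi'}\,\frac\Omega{h^2}.$$

Up to constant factors, both terms increase with $h$ at fixed $x$. This follows from Eq. (12) and the fact that $|\xi|$ decreases with $h$. Also, $F$ is supported in $|\xi|\le1/2$, where $F\le C\Omega/h$ because $F\le C\lambda/d$ and $F=0$ for $h<cd$. Hence $|w|\le C\bar\mu/N+C\sqrt{\chi'}\,\Omega/h$, and so $w^2\le C\epsilon_1h(m+\delta h)$. All of Eq. (16) now holds for $N$ large.

It remains to end the perturbation before it reaches the axis. For $x<x_0/2$ it derives from the Airy function $\psi=\int_0^hT\,dh$, through $a=\psi_{hh}$, $m=\psi_{xh}$ and $w=\psi_{xx}$. Choose $u_0<1$ so that the sector $u\le u_0$ of the pile lies in $x<x_0/2$. Multiply $\psi$ there by a smooth function of $u$ that rises from 0 at $u_0/2$ to 1 at $u_0$. Force balance is preserved. Since $|\nabla^i\psi|\le C\sqrt\epsilon\,z^{3-i}$ for $i\le2$, the margin of the core absorbs the resulting stresses.

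Thus $\lambda_c\ge\theta^2\lambda_*$ in the limit for every $\theta<1$, which completes the proof of Eq. (2).

The same estimates apply with $\delta=f=0$, $\chi\equiv0$ and $\theta=1/2$, that is, to

$$T=-\frac{2Kh^3}{9(x+Nh)},\qquad m=\frac{2Kh^3}{9(x+Nh)^2}.\tag{21}$$

By Eq. (17), this unloaded state has $P\sin\phi-R\ge ch^3/L^2$ in the outer wedge, so the order of Eq. (1) cannot be improved. With the mirror image added on the left, it is strictly below yield at every interior point. A wedge *exactly* at yield is therefore a property of particular closures, while Eq. (1) holds for all of them.

## 4. Three dimensional piles

We now take $\delta=0$ and define

$$\mathbf X=(x-x_0,\,y),\qquad\rho^2=\frac{(x-x_0)^2}K+\frac{y^2}{K_\perp},\qquad A_0=2\pi\sqrt{KK_\perp}.$$

For functions of $\rho$, the area element is $A_0\rho\,d\rho$. Equation (5) states that $\lambda_c\simeq\frac49A_0D^3/\ln(L/d)$.

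For the upper bound, form $a,m,w,\tau,\nu$ as in Eq. (14), but from the *total* stress. The friction condition on the plane normal to $\mathbf n_0$ reads $\nu^2+m^2/\cos^2\phi\le2twm$ with $w\ge0$. Hence

$$m\ge0,\qquad m+|\nu|\le C\sqrt{mw}.\tag{22}$$

The useful slip surfaces are no longer concave, so we spread the slip through the depth. Take

$$\mathbf V=\Gamma(Y-h)\,(\mathbf e_r-g\mathbf n_0),$$

where $Y$ and $g$ depend on $x$ and $y$. Here $\Gamma(\zeta)=\min(\zeta/\eta d,1)+\eta\zeta/d$ for $\zeta>0$, and $\Gamma=0$ otherwise. With $\mathbf q=\nabla Y=(q_1,q_2)$,

$$\sigma:\nabla\mathbf V=\Gamma'B-\Gamma\,(mg_x-\nu g_y),\qquad B=m+aq_1+\tau q_2-g(w+mq_1-\nu q_2).\tag{23}$$

In this expression $B=\mathbf v\cdot\sigma\mathbf n$, with $\mathbf v=\mathbf e_r-g\mathbf n_0$ and $\mathbf n=\mathbf n_0+\mathbf q$. The hypothesis of Eq. (6) becomes

$$t+q_1-g(1+t^2+tq_1)\ge t\left[(1+gq_1)^2+q_2^2|\mathbf v|^2\right]^{1/2}.$$

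For small $\mathbf q$ it holds with $g=q_1\cos^2\phi-Q-C|\mathbf q|^3$, where $Q=Kq_1^2+K_\perp q_2^2$. Applying this to $\mathbf q/(1-\eta)$ and using Eq. (22), we find

$$(1-\eta)m+aq_1+\tau q_2\ge\left[q_1\cos^2\phi-\frac Q{1-\eta}-C|\mathbf q|^3\right]w-C|\mathbf q|^2\sqrt{mw}.\tag{24}$$

We use the logarithmic profile familiar from the capacity of a small disk. Let $s=\sqrt{\rho^2+d^2}$, $\Lambda=\ln(\ell/d)$ and $j=d/\Lambda s$, where $\ell$ is a small fixed fraction of $L$. Let $Z$ be smooth and nondecreasing, zero for negative argument and equal to one near argument one. For $h_0\asymp d$, set

$$Y=h_0\,Z\!\left(\frac{\ln(\ell/s)}\Lambda\right),\qquad g=q_1\cos^2\phi-\frac Q{1-\eta}-\eta j^2 .\tag{25}$$

Then $|\mathbf q|\le Cj$, and for large $\Lambda$ Eqs. (22) and (24) give

$$B\ge\eta m+\tfrac12\eta j^2w-Cj^2\sqrt{mw}\ge\eta j\sqrt{mw}.$$

On the other hand $\Gamma\le Cd\,\Gamma'$. Also $d|\nabla g|=o(j)$ uniformly, because $d|\nabla\mathbf q|\le Cjd/s$ and $d/s\to0$ on the support of $\mathbf q$. By Eq. (22), the first term of Eq. (23) therefore dominates, and $\sigma:\nabla\mathbf V\ge0$.

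We insert this in Eq. (7). The part of $V_z$ proportional to $q_1$ is a total $x$ derivative and drops out. On the probe $Y=h_0$ and $g<0$, so $V_r\ge1$ for $h\le h_0-\eta d$. Everywhere $\Gamma\le1+O(\eta)$. Hence

$$\lambda\,\Phi(h_0-\eta d)\le[1+O(\eta)]\int Y(Q+\eta j^2)\,dx\,dy\le[1+O(\eta)]\,\frac{A_0h_0^3}\Lambda\left[\int_0^1ZZ'^2+O(\eta)\right].\tag{26}$$

The last integral approaches $4/9$ as $Z^{3/2}$ approaches a linear function. Letting $\eta\to0$ and minimizing over $h_0$ gives the upper bound in Eq. (5).

On a cone, let $\mathbf e_r$ be radial and let $y$ be $x_0$ times the azimuth. The metric factors are $r/x_0=1+O(\ell/L)$. Equation (23) acquires a term equal to the hoop stress times $V_r/r$, which is nonnegative. The $q_1$ term, integrated by parts with the weight $r/x_0$, now leaves $O(d^2\ell^2/L)$. This is negligible if we choose $\ell=\sqrt{dL}/\ln(L/d)$. Then $\Lambda\simeq\frac12\ln(L/d)$, and Eq. (26) gives the bound stated after Eq. (5).

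For the lower bound on the ridge we return to Eq. (15), with $a,m,w,\tau,\nu$ again describing the added stress. Fix $\theta<1$ and a large number $M$, and put

$$\varrho=\sqrt{\rho^2+h^2},\qquad\omega_0=\frac{4\theta}9,\qquad\omega=\frac{\omega_0}{\ln(ML/\varrho)},\qquad\lambda=\frac{\theta\omega_0A_0D^3}{\ln(L/d)}.$$

We work at first in $\varrho\le2c_0L$, where $\omega\le C/\ln M$. The constant $c_0$ is small enough that this region lies in $x>x_0/2$. We choose

$$\mathbf J=\omega h^3\frac{\mathbf X}{\varrho^2}+\mathbf J^f,\qquad A_0\mathbf J^f=F*\frac{\mathbf X}{\rho^2}-\lambda\Phi\frac{\mathbf X}{\varrho^2},\tag{27}$$

where the convolution is in $\mathbf X$ at fixed $h$. The divergence of $\mathbf X/\rho^2$ is a point source of strength $A_0$, and that of $\mathbf X/\varrho^2$ is $2h^2/\varrho^4$. Therefore

$$m=\frac{\omega^2h^3\rho^2}{\omega_0\varrho^4}+\frac{2h^2}{\varrho^4}\left(\omega h^3-\frac{\lambda\Phi}{A_0}\right)\ge\frac{\omega^2h^3}{\omega_0\varrho^2}+(1-\theta)\frac{\omega h^5}{\varrho^4}.\tag{28}$$

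The inequality holds for $M$ large and then $d/L$ small. Indeed, $\Phi>0$ requires $h\ge cd$, and then $D^3\Phi\le h^3$ gives $\lambda\Phi/A_0\le[\theta+o(1)]\omega h^3$.

The $h$ derivative of the first term of $\mathbf J$ is

$$\frac{h^2\mathbf X}{\varrho^2}\left[3\omega+\left(\frac{\omega^2}{\omega_0}-2\omega\right)\frac{h^2}{\varrho^2}\right],$$

and the bracket lies between $\omega$ and $3\omega$. This term alone gives $a^2/4K+\tau^2/4K_\perp\le9\omega^2h^4/4\varrho^2$, which is $\theta h$ times the first term on the right of Eq. (28).

All other contributions are small. The field $\mathbf J^f$ vanishes for $h<cd$, and elsewhere $\lambda\le C\omega d^3$. Its horizontal derivatives of order $i=0,1,2$ obey

$$|\nabla^i\mathbf J^f|\le\frac{C\lambda}{(\rho+d)^{1+i}}\le\frac{C\omega h^3}{\varrho^{1+i}}.$$

The first term of $\mathbf J$ obeys the final bound too, and $F$ and $\nabla F$ obey it with $i=1$ and $i=2$. In $\mathbf J^f_h$ the monopole terms cancel, leaving $|\mathbf J^f_h|\le C\lambda/\varrho^2$. Since $\omega h^3/\varrho^3$ increases with $h$, Eq. (15) gives

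$$m+|w|+|\nu|+|\mathbf J^f_h|\le C\omega h^3/\varrho^2 .\tag{29}$$

By Eq. (28), the square of the right side is at most $C\omega hm$. Thus Eq. (16) holds for large $M$, with $(1+\theta)/2$ in place of $\theta$.

To extend the field to the whole pile, multiply $\mathbf J$ by a smooth function of $\varrho/L$ that falls from 1 at $c_0$ to 0 at $2c_0$, and again use Eq. (15). Nothing changes for $\varrho\le c_0L$. Outside, the same derivative bounds give

$$|a|+|\tau|\le\frac{Ch^2}{L\ln M},\qquad|m|+|w|+|\nu|\le\frac{Ch^3}{L^2\ln M}.\tag{30}$$

Now add $1-\eta$ times this perturbation to $\eta$ times that of Eq. (21), with $N$ large and fixed before $M$. For $\varrho\le c_0L$ the sum satisfies Eq. (16), because those conditions are convex. For $\varrho\ge c_0L$ the second perturbation satisfies them strictly and supplies $m\ge c\eta h^3/L^2$, which absorbs Eq. (30) when $M$ is large. In the cutoff sector near the axis only the second perturbation is present.

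The sum is admissible and carries the load $(1-\eta)\lambda$. Letting $\theta\to1$ and $\eta\to0$ completes the proof of Eq. (5).

## 5. Experimental consequences

We have idealized the material as a continuum with a single isotropic friction angle, so a probe should cover many grains. Within this idealization, no theory can give a threshold above $\lambda_c$. An elastic, perfectly plastic material with associated flow collapses exactly at $\lambda_c$, by the limit theorems [10]. Real sand dilates less than such a material and may fail earlier.

This changes the interpretation of the test proposed in Ref. [4]. Equation (4) is smaller than the natural force scale $d^2$ by a factor of order $d/L$. Failure under a small force is therefore predicted by every continuum theory, and an experiment distinguishes among them only if it resolves forces below $\lambda_c$. Conversely, equilibrium states exist all the way up to $\lambda_c$. The instability found in Ref. [4] shows that the linear closure must break down, but the grains may rearrange without an avalanche. If they can rearrange freely enough to reach the bound, the threshold will grow as the cube of the depth and be smallest halfway down the face.

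Because of the Bagnold hysteresis angle, a real pile has $\delta>0$, and Eq. (2) gives the whole crossover. For a small probe at depth $d$, once $\delta\ge Kd^2/\min(x_0,L-x_0)^2$, it reduces to $\lambda_c\simeq2\sqrt{K\delta}\,d^2$. This is the difference between Rankine's passive and active thrusts [9].

As an example, take $\phi=30^\circ$, $x_0=L/2$ and $d=L/20$. The leading order formulas give $\lambda_c\approx0.06\,d^2$ at $\delta=0$ and $0.21\,d^2$ at $\delta=1^\circ$, with the crossover complete at $0.4^\circ$. Observing the cubic law thus requires control of the slope to a fraction of a degree.

In three dimensions the force spreads sideways, and the small factor $d/L$ is replaced by $1/\ln(L/d)$. Equation (5) will be approached slowly. For this reason a rod spanning the length of a ridge is a much more sensitive probe of incipient failure than a buried bead.

In conclusion, near-failure of the outer part of a pile at its angle of repose follows from statics alone, with a margin that vanishes quadratically towards the surface. The largest force that this region can bear is given by Eq. (2) in two dimensions and by Eq. (5) on a ridge. Whether the bound for the cone is attained remains open.
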